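\documentclass[11pt]{amsart}
\usepackage[left=3.1cm,right=3.1cm,bottom=2.7cm,top=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{ques}[thrm]{Question}

\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\cyl}{cyl}
\DeclareMathOperator{\id}{id}
\def\O{\mathcal O}
\def\U{\mathcal U}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\PP{\mathbb P}

\begin{document}

\title{Big diagonals and birational geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which birational classes contain a smooth projective variety with big diagonal. For a large class of threefolds without holomorphic forms, we prove that the only obstruction comes from nef divisors that vanish on every rational curve. It follows that threefolds with big diagonal exist in every Kodaira dimension, which answers a question of Lehmann and Ottem in the negative, and that every conic bundle over a rational surface is birational to such a threefold. The main tool, valid in every dimension $n\geq 3$, determines how small the nef cone of a smooth projective birational model can be.
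\end{abstract}
\maketitle

\section{Introduction}

A cycle on a projective variety is {\em big} when its class is an interior point of the pseudoeffective cone. Lehmann and Ottem \cite{LO} discovered that a smooth projective variety $X$ whose diagonal $\Delta_X\subset X\times X$ is big has much in common with projective space. Every non-zero nef divisor on $X$ is big, so that $X$ has no non-trivial fibration. If $\Delta_X$ is big in cohomology, then an argument going back to Voisin \cite{Voi} and Fu \cite{Fu} shows that $X$ has no holomorphic forms of positive degree.

In this paper we ask how much of this resemblance is visible in the function field of $X$. For surfaces a great deal is: a surface with big diagonal is rational or of general type \cite[Section 6]{LO}. We will see that threefolds behave quite differently. Throughout, a {\em model} of $X$ is a smooth projective variety birational to $X$.

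\subsection*{Kodaira dimension}

The threefolds with big diagonal found in \cite{LO} are all rational, and a smooth minimal threefold never has homologically big diagonal \cite[Proposition 8.1]{LO}. Lehmann and Ottem asked whether a smooth projective variety with big diagonal must be uniruled or of general type \cite[Question 10.4]{LO}. The answer is no.

\begin{thrm}\label{kodaira}
For each $\kappa\in\{0,1,2,3\}$ there is a smooth projective threefold of Kodaira dimension $\kappa$ whose diagonal is homologically big.
\end{thrm}

\subsection*{A birational criterion}

Theorem \ref{kodaira} is a consequence of a general existence theorem, which is governed by the following face of the nef cone:
$$
\Phi(X)=\{N\in \Nef(X) : N\cdot C=0 \text{ for every rational curve } C\subset X\}.
$$
This cone is the same for all models of $X$. It is zero whenever rational curves span $N_1(X)$. We also need a condition on the third cohomology. We call $H^3(X)$ {\em vertical} if it is generated by families of rational curves which lie in special fibers of a morphism (Definition \ref{verticaldef}). This is trivially so when $b_3(X)=0$.

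\begin{thrm}\label{criterion}
Let $X$ be a smooth projective threefold with $h^{1,0}=h^{2,0}=0$. Assume that $H^3(X)$ is vertical and that the cone $\Phi(X)$ is zero or simplicial. Then $X$ has a model with homologically big diagonal if and only if every non-zero class in $\Phi(X)$ is big.
\end{thrm}

In particular, the vanishing theorem of Lehmann and Ottem has a birational converse.

\begin{cor}\label{converse}
Let $X$ be a smooth projective threefold with $b_3(X)=0$ on which rational curves span $N_1(X)$. Then $X$ has a model with homologically big diagonal if and only if $H^{k,0}(X)=0$ for all $k>0$.
\end{cor}

\subsection*{Small nef cones}

Blowing up can never make the diagonal big \cite[Lemma 3.4]{LO}, since it only adds nef classes. We need models with fewer nef classes, and these can be constructed in every dimension from three on.

\begin{thrm}\label{nefcone}
Let $X$ be a smooth projective variety of dimension $n\geq 3$.
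\begin{enumerate}[(1)]
\item Let $H$ be an ample divisor and let $\U\subset N^1(X)$ be an open cone containing the non-zero classes of $\Phi(X)+\RR_{\geq 0}H$. There is a model $X'$ with a birational contraction $\varphi:X'\dashrightarrow X$ such that $\varphi_*$ maps every non-zero nef class into $\U$.
\item There is a model of $X$ on which every non-zero nef divisor class is big if and only if every non-zero class in $\Phi(X)$ is big.
\end{enumerate}
\end{thrm}

Thus when $\Phi(X)=0$, the nef cone can be confined to an arbitrarily small neighborhood of a prescribed ample ray.

The closest earlier results that we know are toric. Fujino and Payne \cite{FP} constructed smooth complete toric threefolds without non-trivial nef line bundles, and Fujino and Sato \cite{FS} constructed smooth projective toric varieties of large Picard rank on which all non-trivial nef line bundles are big. We borrow from these examples the idea of protecting a few two-dimensional cones while resolving a fan. Our treatment of $H^3$ extends the computation in \cite[Example 3.8]{LO}. The subsequent work of Suzuki and Watanabe \cite{SW} concerns nef diagonals, about which we prove nothing here.

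The construction runs as follows. We blow up an auxiliary curve $R$ which meets finitely many rational curves $C_j$ and finitely many further curves $\ell_i$. A weighted blow-up at a point of $R\cap \ell_i$ forces the multiplicity along $R$ of any nef class to be bounded above in terms of its degree on $\ell_i$. A weighted blow-up followed by an anti-flip of $C_j$ bounds the same multiplicity below in terms of the degree on $C_j$. We choose the weights so that these bounds are only just compatible. The result is still projective, but very few nef classes survive.

\subsection*{Examples}

\begin{exmple}[Conic bundles]\label{conicintro}
Every conic bundle over a rational surface has a model with homologically big diagonal. This applies to smooth cubic threefolds, whose own diagonals are not big \cite[Section 7.3]{LO}. It also applies to the threefold of Artin and Mumford \cite{AM}, so a unirational threefold with big diagonal need not be stably rational.
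\end{exmple}

\begin{exmple}[Varieties without fibrations]\label{nofibintro}
In dimension $n\geq 3$, every rationally connected variety has a model on which all non-zero nef divisors are big. There are also $n$-folds with this property of each Kodaira dimension $0,\ldots,n$.
\end{exmple}

\section{Background}

All varieties are complex. A rational curve is an irreducible, possibly singular, curve of geometric genus zero. We write $N^1(X)$ and $N_1(X)$ for the real spaces of divisors and curves modulo numerical equivalence.

\subsection{Big cycles}

Following \cite{LO}, we call a cycle {\em homologically big} if its cohomology class is that of a complete intersection of ample $\QQ$-divisors plus an effective $\QQ$-cycle. Such a cycle is big. We will use the two obstructions mentioned above.

\begin{thrm}[{\cite[Lemma 3.1 and Theorem 3.5]{LO}}]\label{obstructions}
Let $X$ be a smooth projective variety. If $\Delta_X$ is big, then every non-zero nef class in $N^1(X)$ is big. If $\Delta_X$ is homologically big, then $H^{k,0}(X)=0$ for $k>0$.
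\end{thrm}

\subsection{Birational models}

A birational map $\varphi:X'\dashrightarrow X$ of smooth projective varieties is a {\em contraction} if $\varphi^{-1}$ contracts no divisor. We index its exceptional prime divisors $E_w$ by the corresponding valuations $w$. The maps $\varphi_*$ and $\varphi^*$ on divisors and their classes are defined through a common resolution. Thus $\varphi^*D$ is the strict transform of $D$ plus $\sum w(D)E_w$, and $\varphi^*$ preserves effectivity and bigness. By the negativity lemma the $E_w$ are numerically independent, so there are unique linear forms $\nu_w$ on $N^1(X')$ with
\begin{equation}\label{nu}
N'=\varphi^*\varphi_*N'-\sum_w \nu_w(N')E_w .
\end{equation}
If a divisor $G'$ has no exceptional component, then $\nu_w(G')=w(\varphi_*G')$.

\begin{lem}\label{invariance}
If $\mu:Y\to X$ is a birational morphism of smooth projective varieties, then $\Phi(Y)=\mu^*\Phi(X)$. Consequently, if $\Phi(X)$ contains a non-zero class that is not big, then every model of $X$ carries a non-zero nef class that is not big.
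\end{lem}

\begin{proof}
Clearly $\mu^*\Phi(X)\subset\Phi(Y)$. Suppose that $\mu$ is the blow-up of a smooth center. A class in $\Phi(Y)$ vanishes on the lines in the fibers, so it is the pullback of a nef class. The latter lies in $\Phi(X)$, because every rational curve in $X$ lifts to a rational curve in $Y$. In general, dominate $Y$ by a sequence of such blow-ups of $X$. For the last assertion, pass to a common resolution.
\end{proof}

\subsection{Toric modifications}\label{toricsec}

Given local coordinates $x_1,\ldots,x_n$ at a point $p$, a vector $w\in\ZZ_{\geq0}^n$ defines a monomial valuation: $w(g)$ is the least value of $\langle m,w\rangle$ over the monomials $x^m$ occurring in $g$. For an effective divisor $G$ we have
\begin{equation}\label{minmax}
(\min_k w_k)\mult_pG\ \leq\ w(G)\ \leq\ (\max_k w_k)\mult_pG .
\end{equation}
Suppose that $\langle w,w'\rangle$ is a two-dimensional cone of a smooth fan. Let $g$ be a meromorphic function whose divisor, near a general point of the corresponding stratum, is supported on the two toric divisors. Then $g$ is a unit times a monomial there, so
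\begin{equation}\label{additive}
(aw+a'w')(g)=a\,w(g)+a'\,w'(g)\qquad (a,a'\in\ZZ_{\geq 0}).
\end{equation}
A simplicial fan can be made smooth by successive star subdivisions at lattice points in the relative interiors of singular cones \cite[Theorem 11.1.9]{CLS}. No smooth cone is subdivided in this process.

\begin{lem}\label{localpic}
Let $C$ be a smooth rational curve in a complex manifold whose normal bundle $\mathcal N$ is a sum of negative line bundles. A line bundle of degree zero on $C$ is trivial on an analytic neighborhood of $C$.
\end{lem}

\begin{proof}
By \cite{Gra} there is a contraction $g$ of $C$ to a point. Since $H^1(C,\operatorname{Sym}^k\mathcal N^\vee)=0$ for all $k\geq0$, the theorem on formal functions gives $R^1g_*\O=0$. By the exponential sequence, the stalk of $R^1g_*\O^*$ injects into $H^2(C,\ZZ)$.
\end{proof}

\section{Shrinking the nef cone}\label{shrinksec}

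In this section $X$ is smooth and projective of dimension $n\geq3$.

\begin{defn}
We say that $X$ is {\em prepared} if it contains pairwise disjoint smooth rational curves $C_1,\ldots,C_r$, with $r\geq 1$, such that each $C_j$ is numerically equivalent to infinitely many irreducible curves, and every nef class vanishing on all the $C_j$ lies in $\Phi(X)$.
\end{defn}

\begin{lem}\label{prepare}
After finitely many blow-ups of points and smooth rational curves, $X$ becomes prepared.
\end{lem}

\begin{proof}
Choose finitely many rational curves whose classes span the classes of all rational curves. Blow up points, at least once, until their strict transforms are smooth and disjoint. For each of these blow-ups, add to the collection the strict transform of a general line in its exceptional divisor. The resulting curves are smooth, rational and pairwise disjoint, and a nef class vanishing on all of them is pulled back from $\Phi(X)$.

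Now blow up these curves. Each exceptional divisor is a $\PP^{n-2}$-bundle over $\PP^1$. Let $C_j$ be a section of the $j$-th bundle given by a line subbundle of very negative degree. It moves in a positive-dimensional family, and its class is that of a minimal section plus a positive multiple of a line in a fiber. A nef class vanishing on all the $C_j$ therefore vanishes on these sections and lines, and so it too is pulled back from $\Phi(X)$.
\end{proof}

The following proposition is the main construction of the paper.

\begin{prop}\label{construction}
Suppose that $X$ is prepared. Let $H$ be an ample $\QQ$-divisor, let $\U$ be an open cone containing the non-zero classes of $\Phi(X)+\RR_{\geq0}H$, and let $Z\subsetneq X$ be a closed subset. There are a smooth irreducible curve $R\not\subset Z$ and a non-zero effective divisor $D$ on $X$ with the following property.

Let $Y$ be the blow-up of $X$ along $R$. For all sufficiently small rational $t>0$ there are a model $X_t$, a birational contraction $\varphi:X_t\dashrightarrow X$, and a linear form $\lambda_t$ on $N^1(X)$, with $\lambda_t\to0$ as $t\to 0$, such that:
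\begin{enumerate}[(1)]
\item $X_t$ and $Y$ have a common open subset whose complement in $Y$ has codimension at least two, and whose complement in $X_t$ is a union of complete toric varieties;
\item $\varphi_*N'\in\U$ for every non-zero nef class $N'$ on $X_t$;
\item for every nef class $N'$ on $X_t$ there are inequalities of divisors
$$
0\ \leq\ \sum_w\nu_w(N')E_w\ \leq\ \lambda_t(\varphi_*N')\,\varphi^*D .
$$
\end{enumerate}
\end{prop}

It is important that $R$ and $D$ do not depend on $t$, although the number of divisors $E_w$ does. The proof occupies the next three subsections.

\subsection{Choosing the curves}

\begin{lem}\label{testcurves}
There are a rational number $0<\eta<\frac12$ and a finite non-empty set of irreducible curves $\ell_i$, different from the $C_j$, such that a non-zero class $N$ lies in $\U$ whenever, for some $s\geq 0$,
\begin{equation}\label{pinch}
N\cdot\ell_i\geq(1-\eta)\,s\,H\cdot\ell_i\quad\text{for all } i,\qquad
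N\cdot C_j\leq(1+\eta)\,s\,H\cdot C_j\quad\text{for all } j.
\end{equation}
\end{lem}

\begin{proof}
Consider the compact set of pairs $(N,s)$ with $N\notin\U$, $s\geq0$ and $\|N\|+s=1$. For such a pair $N-sH\notin\Phi(X)$. Hence $N-sH$ is positive on some $C_j$ or negative on some curve $\ell$. Since the $C_j$ move, we may take $\ell$ different from all of them. In either case one inequality of the form \eqref{pinch} fails on a neighborhood of $(N,s)$, for all small $\eta$. We conclude by compactness and homogeneity.
\end{proof}

Put $C=\bigcup C_j$ and $\ell=\bigcup\ell_i$. On each $\ell_i$ choose a point $b_i\notin C$ at which $\ell$ is smooth. Let $A$ be a sufficiently ample divisor, and let $S_2,\ldots,S_n$ be general members of $|A|$ containing $C$ and all the $b_i$. Define $R$ as the residual curve:
$$
S_2\cap\cdots\cap S_n=C\cup R .
$$
Our linear system is very ample on the blow-up of $C$ and the $b_i$. By Bertini's theorem, $R$ is irreducible, smooth away from $C$, and not contained in $Z\cup\ell$. It passes through each $b_i$ with a general tangent direction.

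Along $C_j$, the differentials of the equations of the $S_k$ give a general map from $\O^{n-1}$ to the globally generated bundle $\mathcal N_{C_j}^\vee\otimes A$. Its determinant has
$$
m_j=(n-1)A\cdot C_j-\deg \mathcal N_{C_j}\geq 2
$$
zeros, all simple and none on $\ell$. At the other points of $C_j$ the $S_k$ are transverse. At a zero, there are coordinates $x,y,z_3,\ldots,z_n$ in which the equations generate the ideal $(xy,z_3,\ldots,z_n)$, with $C_j=\{y=z=0\}$ and $R=\{x=z=0\}$. In particular $R$ is smooth everywhere.

Let $Y$ be the blow-up of $R$, let $E$ be its exceptional divisor, and let $\widetilde S_k$ be the pullback of $S_k$ minus $E$. The chart $z_k=xz_k'$ shows that the $\widetilde S_k$ intersect transversely along the whole strict transform $\widetilde C_j$, and that $E$ meets $\widetilde C_j$ transversely in $m_j$ points. Thus $\widetilde C_j$ has normal bundle $\O(-a_j)^{n-1}$, where
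$$
a_j=m_j-A\cdot C_j=(n-2)A\cdot C_j-\deg\mathcal N_{C_j}.
$$
This number is positive because $n\geq3$. Choose two distinct points $p_j,p_j'\in\widetilde C_j\cap E$, and let $W_j,W_j'$ be the germs of $E$ at these points.

\begin{lem}\label{toricnbhd}
Let $e_1,\ldots,e_n$ be the standard basis of $\ZZ^n$ and put $e_0=(-1,a_j,\ldots,a_j)$. An analytic neighborhood of $\widetilde C_j$ is isomorphic to a neighborhood of the complete curve in the toric variety with maximal cones $\langle e_1,e_2,\ldots,e_n\rangle$ and $\langle e_0,e_2,\ldots,e_n\rangle$. The rays $e_0$, $e_1$ and $e_k$ $(k\geq2)$ correspond to $W_j'$, $W_j$ and $\widetilde S_k$.
\end{lem}

\begin{proof}
By Lemma \ref{localpic}, near $\widetilde C_j$ there are meromorphic functions $x$ and $y_k$ with divisors $W_j-W_j'$ and $\widetilde S_k+a_jW_j'$. The functions $(x,y_k)$ are local coordinates along $\widetilde C_j\smallsetminus p_j'$, and the functions $(x^{-1},x^{a_j}y_k)$ are local coordinates along $\widetilde C_j\smallsetminus p_j$. They define a map to the toric variety which is injective on $\widetilde C_j$ and a local isomorphism along it. Such a map is an open embedding near $\widetilde C_j$.
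\end{proof}

At each $b_i$ choose algebraic local coordinates $x_1,\ldots,x_n$ in which $\ell_i$ is the $x_1$-axis and $R$ is the $x_2$-axis. Finally, fix an effective divisor $D$ on $X$ such that
\begin{equation}\label{defD}
D\geq S_2+\cdots+S_n,\qquad\text{and}\qquad D\geq\operatorname{div}(x_1\cdots x_n)\ \text{ near each } b_i .
\end{equation}

\subsection{Constructing the model}

We now introduce the parameter $t$. Set
$$
M_i=\Big\lceil\frac{(1-\eta)H\cdot\ell_i}{t}\Big\rceil,\qquad
M_j'=\Big\lceil\frac{H\cdot C_j}{t}\Big\rceil,\qquad
v(M)=(1,M,M+1,\ldots,M+1).
$$

\smallskip
{\bf Step 1: weighted blow-ups.} Define $\mu:X^{+}\to X$ in three stages. First blow up each $b_i$ with weights $v(M_i)$, producing a divisor $F_i$. Next extract $E$: away from the $b_i$ this is the blow-up of $R$, and over $b_i$ it is the star subdivision at $\beta=(1,0,1,\ldots,1)$. Last, blow up each $p_j$ with weights $v(M_j')$ in the coordinates of Lemma \ref{toricnbhd}, producing a divisor $F_j'$. At each stage the new divisor is $\QQ$-Cartier and its negative is relatively ample, so $X^{+}$ is projective.

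Put $s_i=(1-\frac\eta2)H\cdot\ell_i$ and $s_j'=H\cdot C_j-tm_j$. For small $t$ we have
\begin{equation}\label{sizes}
(M_i+1)t<s_i\leq 2M_it,\qquad 0<s_j'<M_j't .
\end{equation}
On $X^{+}$ consider the $\QQ$-divisors
$$
\Theta=tE+\sum_i s_iF_i+\sum_j(t+s_j')F_j',\qquad L=\mu^*H-\Theta .
$$
We continue to write $\widetilde C_j$ for the strict transform of $C_j$. It has intersection $m_j-1$ with $E$ and $1$ with $F_j'$, so $L\cdot\widetilde C_j=0$.

\smallskip
{\bf Step 2: $L$ is $\mu$-ample.} We check this on each fiber. Over $b_i$, the divisor $L$ is the toric divisor with polyhedron
$$
\{m\in\RR^n_{\geq0} : \langle m,v(M_i)\rangle\geq s_i,\ \langle m,\beta\rangle\geq t\}.
$$
Without the last inequality, its normal fan is that of the weighted blow-up. The function $\beta$ vanishes along one unbounded edge of that larger polyhedron, and is at least $s_i/(M_i+1)>t$ at every vertex off this edge. So the last inequality truncates just this edge, which on normal fans is the star subdivision at $\beta$. Hence $L$ is ample over $b_i$.

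The fiber over the image of $p_j$ is the union of $F_j'$, on which $L$ is ample, and the strict transform $\widetilde P$ of a fiber $P\cong\PP^{n-2}$ of $E\to R$. Near $p_j$ the space $P$ lies in $W_j$, and all coordinates on $W_j$ have weight at least $M_j'$. Therefore, for a curve $\Gamma\subset P$,
$$
M_j'\,F_j'\cdot\widetilde\Gamma\leq\mult_{p_j}\Gamma\leq\deg\Gamma .
$$
Thus $\O(1)-M_j'F_j'$ is nef on $\widetilde P$. As $\O(1)-\epsilon F_j'$ is ample for small $\epsilon>0$, it follows from \eqref{sizes} that $L|_{\widetilde P}=t\,\O(1)-s_j'F_j'$ is ample. On the remaining non-trivial fibers $L$ restricts to $t\,\O(1)$.

\smallskip
{\bf Step 3: $L$ is nef, and big on every positive-dimensional subvariety except the $\widetilde C_j$.} Put $\Lambda=C\cup\ell$. Fix a divisor $B$, independent of $t$, such that $\mathcal I_R(B)$ and $\mathcal I_\Lambda(B)$ are globally generated. Let $D_1,D_2\in|B|$ contain $R$ and $\Lambda$ respectively. Then $\mu^*D_1$ contains $E$ and the $F_j'$, while $\mu^*D_2$ contains $M_iF_i$ and $M_j'F_j'$. By \eqref{sizes} the divisors
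$$
\mu^*(tD_1+2tD_2)-\Theta\ \equiv\ L-\mu^*(H-3tB)
$$
are effective. As $D_1,D_2$ vary they have no common point outside $\mu^{-1}(\Lambda)$.

Take $t$ so small that $\frac12H-3tB$ is ample. Then $L-\frac12\mu^*H$ is pseudoeffective on every subvariety $V\not\subset\mu^{-1}(\Lambda)$. By Step 2 the class $\frac12\mu^*H+\epsilon L$ is ample for small $\epsilon>0$. Adding the two classes, we see that $L|_V$ is big.

A subvariety of $\mu^{-1}(\Lambda)$ either lies in a fiber of $\mu$, where $L$ is ample, or is one of the curves $\widetilde C_j$ or $\widetilde\ell_i$. Now
$$
L\cdot\widetilde\ell_i=\tfrac\eta2\,H\cdot\ell_i-t\,E\cdot\widetilde\ell_i ,
$$
and $E\cdot\widetilde\ell_i$ only counts intersections of $\ell_i$ and $R$ away from $b_i$. It is independent of $t$, so $L\cdot\widetilde\ell_i>0$ for small $t$. This proves the claim.

\smallskip
{\bf Step 4: the anti-flip.} Write $v=v(M_j')$. The curve $\widetilde C_j\subset X^{+}$ corresponds to the wall between the smooth cones $\langle v,e_2,\ldots,e_n\rangle$ and $\langle e_0,e_2,\ldots,e_n\rangle$, and
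\begin{equation}\label{wall}
e_0+v=(0,\ M_j'+a_j,\ M_j'+a_j+1,\ \ldots,\ M_j'+a_j+1)
\end{equation}
lies in the relative interior of this wall. Removing these walls contracts the $\widetilde C_j$ to points of a normal compact Moishezon space $\overline X$. By Lemma \ref{localpic}, a multiple of $L$ descends to a line bundle on $\overline X$. By Step 3 it has positive top self-intersection on every subvariety, so it is ample by the Nakai--Moishezon criterion for algebraic spaces \cite[Theorem 3.11]{Kol90}.

The cone $\langle e_0,v,e_2,\ldots,e_n\rangle$ has a second triangulation, in which $\langle e_0,v\rangle$ is a cone. Using it for each $j$ gives a small morphism $X^{-}\to\overline X$. The divisor $\sum F_j'$ is relatively ample on $X^{+}$, so its negative is relatively ample on $X^{-}$. Hence $X^{-}$ is projective.

\smallskip
{\bf Step 5: resolution.} The singularities of $X^{-}$ lie in the toric charts above. Their fans are simplicial subdivisions of the positive orthant at $b_i$, and of $\langle e_0,\ldots,e_n\rangle$ along $C_j$. On the boundaries of these cones they agree with the fans of $Y$, which are smooth. Resolve the fans as in Section \ref{toricsec}. Each new ray is interior, so each star subdivision extracts a compact toric divisor whose negative is relatively ample. We obtain a smooth projective variety $X_t$ which satisfies (1). In particular $\varphi:X_t\dashrightarrow X$ is a birational contraction.

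Consecutive integers are coprime, so by the definition of $v(M)$ and by \eqref{wall} the cones
\begin{equation}\label{protected}
\langle e_1,v(M_i)\rangle\ \text{ at } b_i,\qquad\qquad \langle e_0,v(M_j')\rangle\ \text{ along } C_j
\end{equation}
are smooth. They therefore belong to the fans of $X_t$.

\subsection{Nef classes on the new model}

Define
$$
\lambda_t(N)=\sum_i\frac{N\cdot\ell_i}{M_i},
$$
which tends to zero with $t$. Let $N'$ be a nef class on $X_t$, and put $N=\varphi_*N'$ and $\tau=\nu_E(N')$. We will prove (3), and also \eqref{pinch} with $s=\tau/t$. This suffices. Indeed, if $N'\neq0$ then $N\neq0$ by (3) and \eqref{nu}, and then $N\in\U$ by Lemma \ref{testcurves}.

All of these inequalities are linear and closed in $N'$, so we may assume that $N'$ is very ample. Let $G'$ be a general member, and let $G$ and $G_Y$ be its images on $X$ and $Y$. Then $\nu_w(N')=w(G)\geq0$ and $\tau=\mult_RG$. The divisor $G'$ contains none of any finite list of subvarieties fixed in advance.

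\smallskip
{\em At the point $b_i$.} Write $M=M_i$ and $v=v(M)$, and consider
$$
u=v+(M-1)e_1=(M,M,M+1,\ldots,M+1).
$$
Apply \eqref{additive} to the first cone in \eqref{protected}. Since $e_1(G)=0$, we get $u(G)=v(G)$. The divisor $G$ does not contain $\ell_i$, so its equation contains a monomial $x_1^k$ with $k\leq N\cdot\ell_i$. Together with \eqref{minmax} this gives
$$
M\mult_{b_i}G\leq u(G)=v(G)\leq N\cdot\ell_i .
$$
As $b_i\in R$, we conclude that
\begin{equation}\label{upper}
\tau\ \leq\ \mult_{b_i}G\ \leq\ \frac{N\cdot\ell_i}{M_i}\ \leq\ \lambda_t(N).
\end{equation}
By the choice of $M_i$, the first half of \eqref{pinch} follows.

\smallskip
{\em Along the curve $C_j$.} Let $q$ be $p_j$ or $p_j'$. A line through $q$ in a fiber of $E\to R$ is not contained in $G_Y$ and has intersection number $\tau$ with it. Hence
\begin{equation}\label{multq}
\mult_qG_Y\leq\tau .
\end{equation}
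Put $d=G_Y\cdot\widetilde C_j=N\cdot C_j-m_j\tau$ and $v=v(M_j')$. By Lemma \ref{localpic} there is a meromorphic function $g$ near $\widetilde C_j\subset Y$ with divisor $G_Y-dW_j'$. Applying \eqref{additive} to the second cone in \eqref{protected}, we find
$$
(e_0+v)(g)=-d+v(G_Y).
$$
By \eqref{wall}, the center of $e_0+v$ on $Y$ is the curve $\widetilde C_j$, at whose general point $g$ is holomorphic. So the left side is non-negative. Using \eqref{minmax} and \eqref{multq} we obtain $d\leq v(G_Y)\leq(M_j'+1)\tau$, and therefore
$$
N\cdot C_j\leq(M_j'+1+m_j)\,\tau\leq\big(H\cdot C_j+(m_j+2)t\big)\,\frac{\tau}{t}.
$$
For small $t$ this is the second half of \eqref{pinch}.

\smallskip
{\em The exceptional multiplicities.} To prove (3) it remains to show that $w(G)\leq\lambda_t(N)\,w(D)$ for every exceptional divisor $E_w$. For $E$ this follows from \eqref{upper}, because $D$ contains $R$. If $w$ is centered at $b_i$, then it is monomial in $x_1,\ldots,x_n$, and \eqref{minmax}, \eqref{defD} and \eqref{upper} give
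$$
w(G)\leq w(x_1\cdots x_n)\mult_{b_i}G\leq\lambda_t(N)\,w(D).
$$
Any other $w$ lies in one of the two maximal cones of Lemma \ref{toricnbhd}. It is then monomial at $p_j$ or $p_j'$ in the equations of $E,\widetilde S_2,\ldots,\widetilde S_n$. By \eqref{minmax} and \eqref{multq}, and because $n-1\geq2$,
$$
w(G)=w(G_Y)+\tau\,w(E)\leq\tau\,w\Big(2E+\sum_k\widetilde S_k\Big)\leq\tau\,w\Big(\sum_kS_k\Big)\leq\lambda_t(N)\,w(D).
$$
This completes the proof of Proposition \ref{construction}.\qed

\begin{proof}[Proof of Theorem \ref{nefcone}]
By Lemmas \ref{invariance} and \ref{prepare} we may assume that $X$ is prepared. For (1), this reduction replaces $H$ by an ample $\QQ$-divisor with pushforward $H$, and $\U$ by its preimage. Then (1) is part of Proposition \ref{construction}.

The condition in (2) is necessary by Lemma \ref{invariance}. If it holds, we can choose $\U$ so that every non-zero class in its closure is big. For small $t$, the class $N-\lambda_t(N)D$ is then big for all $N\in\U$. By \eqref{nu} and Proposition \ref{construction}, every non-zero nef class on $X_t$ is the pullback of such a class plus an effective divisor, and so is big.
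\end{proof}

\section{Threefolds}

On a threefold with $h^{1,0}=h^{2,0}=0$, all of the cohomology except $H^3$ is algebraic. We will control $H^3$ by families of curves, and the rest by Proposition \ref{construction}. Cohomology is taken with rational coefficients.

\subsection{The third cohomology}

A {\em family of curves} on a smooth projective threefold $X$ consists of a smooth projective surface $\mathcal C$, a surjective morphism $p:\mathcal C\to\Gamma$ to a smooth curve, and a morphism $q:\mathcal C\to X$ whose image is a surface. Its {\em cylinder map} is $\cyl=q_*p^*:H^1(\Gamma)\to H^3(X)$. Blowing up $\mathcal C$ does not change this map.

\begin{defn}\label{verticaldef}
We say that $H^3(X)$ is {\em vertical} if there is a surjective morphism $\pi:X\to S$ to a projective variety such that $H^3(X)$ is spanned by the cylinder maps of finitely many families with the following properties: the general fiber of $p$ is a rational curve contracted by $\pi$, and $q(\mathcal C)$ does not dominate $S$.
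\end{defn}

We use two results of Deligne about an open subset $U\subset X$. The image of $H^3(X)\to H^3(U)$ is the weight three part $W_3H^3(U)$ \cite[Corollaire 3.2.17]{Del2}. Its kernel is spanned by the Gysin images of $H^1$ of resolutions of the surfaces in $X\smallsetminus U$ \cite[Corollaire 8.2.8]{Del3}.

\begin{lem}\label{transport}
Let $X$ and $X'$ be smooth projective threefolds with a common dense open subset $U$, and suppose that every surface in either complement is rational. Then restriction to $U$ identifies $H^3(X)$ with $H^3(X')$. The identification respects the cup product, and the cylinder map of any family whose image meets $U$.
\end{lem}

\begin{proof}
Both restriction maps are injective. By duality, $H^3_c(U)$ surjects onto both groups. Each is therefore identified with the image of $H^3_c(U)\to H^3(U)$, with the pairing induced from $H^3_c(U)$. After blowing up $\mathcal C$, a family maps to both threefolds, and its two cylinder maps agree over $U$.
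\end{proof}

Given finitely many families, let $\Gamma$ be the disjoint union of their bases and $\cyl:H^1(\Gamma)\to H^3(X)$ the sum of their cylinder maps. Let $Q$ be the sum of the divisors $q_*[\mathcal C]$, and let $\gamma$ be the sum of the pushforwards of one general fiber from each family.

\begin{lem}\label{cylinder}
Let $\delta\in H^1(\Gamma)\otimes H^1(\Gamma)$ be a Hodge class. There is an integer $a>0$, depending only on $\Gamma$ and $\delta$, such that
$$
(\cyl\otimes\cyl)(\delta)+a\,(Q\times\gamma+\gamma\times Q)
$$
is the class of an effective $\QQ$-cycle on $X\times X$.
\end{lem}

\begin{proof}
On each component of $\Gamma\times\Gamma$, the class $\delta$ is that of a $\QQ$-divisor. It becomes ample after adding $a$ times the sum of the two fiber classes. Pull back an effective representative by $p\times p$ and push it forward by $q\times q$.
\end{proof}

\subsection{A criterion for bigness}

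Assume that $h^{1,0}(X)=h^{2,0}(X)=0$. We identify a class $D\times\gamma$ in $N^1(X)\otimes N_1(X)$ with the endomorphism $N\mapsto(N\cdot\gamma)D$ of $N^1(X)$. A superscript $\top$ denotes the exchange of the two factors of $X\times X$. The K\"unneth decomposition of the diagonal reads
$$
[\Delta_X]=[\mathrm{pt}\times X]+[X\times\mathrm{pt}]+\id+\id^\top+\Delta_3(X),
$$
where $\Delta_3(X)\in H^3(X)\otimes H^3(X)$ is the Hodge class determined by the cup product.

\begin{lem}\label{bigness}
Let $\Psi\in N^1(X)\otimes N_1(X)$ be a rational class such that $\Delta_3(X)+\Psi+\Psi^\top$ is the class of an effective $\QQ$-cycle. Suppose that
$$
N-\Psi(N)=\sum_k c_k(N)\,D_k\qquad\text{for all } N\in N^1(X),
$$
where the $D_k$ are pseudoeffective and the linear forms $c_k$ are non-negative on $\Nef(X)$. Suppose also that for some $k$, the class $D_k$ is big and $c_k$ is positive on every non-zero nef class. Then $\Delta_X$ is homologically big.
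\end{lem}

\begin{proof}
Let $\mathcal P\subset N^1(X)\otimes N_1(X)$ be the convex cone generated by products of a surface and a curve. By Kleiman duality each $c_k$ is a pseudoeffective curve class, so each $D_k\times c_k$ lies in $\overline{\mathcal P}$. For the distinguished index, both factors are interior points of their cones. A bilinear form that is non-negative on $\mathcal P$ and vanishes on such a pair is identically zero. So that term is interior to $\mathcal P$, and hence so is $\id-\Psi$.

Let $h$ be an ample divisor. For small rational $\epsilon>0$, the class $\id-\Psi-3\epsilon\,h\times h^2$ is a rational interior point of $\mathcal P$, and is therefore the class of an effective $\QQ$-cycle. If also $\epsilon h^3<1$, the K\"unneth decomposition shows that $[\Delta_X]-\epsilon(h\times X+X\times h)^3$ is the class of an effective $\QQ$-cycle.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}

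The condition on $\Phi(X)$ is necessary by Theorem \ref{obstructions} and Lemma \ref{invariance}. Assume that it holds. The blow-ups in Lemma \ref{prepare} have rational exceptional divisors, so by Lemmas \ref{invariance} and \ref{transport} they preserve all the hypotheses. We may thus assume that $X$ is prepared.

\smallskip
{\em The choice of $H$ and $\U$.} Take $\pi:X\to S$ and families as in Definition \ref{verticaldef}, with $\Gamma$, $Q$, $\gamma$ as above. By semisimplicity of polarizable Hodge structures, $\Delta_3(X)=(\cyl\otimes\cyl)(\delta)$ for a Hodge class $\delta$. Let $a$ be given by Lemma \ref{cylinder}, and put
$$
T(N)=a\,(N\cdot\gamma)\,Q .
$$
If there are no families, then $T=0$.

As $Q$ does not dominate $S$, there is an ample divisor $P$ on $S$ with $\pi^*P\geq Q$. Let $A$ be ample on $X$, and put $H=\pi^*P+\epsilon A$ for a small rational $\epsilon>0$. Since $\pi$ contracts $\gamma$, the class
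$$
H-T(H)=\big(\pi^*P-\epsilon a\,(A\cdot\gamma)\,Q\big)+\epsilon A
$$
is big. Since the components of $\gamma$ are rational, $T$ vanishes on $\Phi(X)$. Hence every non-zero class of $\Phi(X)+\RR_{\geq0}H$ lies in the open convex cone
$$
\mathcal B=\{N : N-T(N)\text{ is big}\}.
$$
The cone $\Phi(X)+\RR_{\geq0}H$ is simplicial, because $H$ is positive on rational curves. Extend its generators to a basis $B_1^0,\ldots,B_\rho^0$ of $N^1(X)$ contained in $\mathcal B$, and put $B_k=B_k^0-\epsilon'\sum_lB_l^0$ for small $\epsilon'>0$. The $B_k$ form a basis contained in $\mathcal B$. The open cone
$$
\U=\RR_{>0}B_1+\cdots+\RR_{>0}B_\rho
$$
contains every $B_k^0$, and so contains the non-zero classes of $\Phi(X)+\RR_{\geq0}H$. Write $N=\sum c_k(N)B_k$.

Apply Proposition \ref{construction} to $H$, $\U$ and $Z=\operatorname{Supp}Q$. We will show that $\Delta_{X_t}$ is homologically big for small $t$.

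\smallskip
{\em The third cohomology of $X_t$.} Regard $E\to R$ as a family of curves on $Y$, with general fiber $f$ and cylinder map $\cyl_E$. There is an orthogonal decomposition
$$
H^3(Y)=H^3(X)\oplus\cyl_EH^1(R).
$$
The set $R\cap\operatorname{Supp}Q$ is finite, and the second summand is spanned by the preimages in $E$ of loops avoiding this set. So when our families are lifted to $Y$, their cylinder classes are orthogonal to the second summand. They are therefore the pullbacks of the cylinder classes on $X$. It follows that
$$
\Delta_3(Y)=(\cyl\otimes\cyl)(\delta)+(\cyl_E\otimes\cyl_E)(\delta_R)
$$
for a Hodge class $\delta_R\in H^1(R)\otimes H^1(R)$. By Proposition \ref{construction}(1) and Lemma \ref{transport}, the same formula holds on $X_t$.

Let $Q'$ and $\gamma'$ be the cycles attached to the lifted families on $X_t$. By Lemma \ref{cylinder}, the class $\Delta_3(X_t)+\Psi+\Psi^\top$ is effective for
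$$
\Psi=a\,Q'\times\gamma'+a_R\,E\times f ,
$$
where neither $a$ nor $a_R$ depends on $t$.

\smallskip
{\em The criterion.} For $N'\in N^1(X_t)$ write $N=\varphi_*N'$. The curve $f$ lies in the common open subset of $X_t$ and $Y$, so $N'\cdot f=\nu_E(N')$. We have $Q'\leq\varphi^*Q$, and we claim that
\begin{equation}\label{degreedrop}
0\leq N'\cdot\gamma'\leq N\cdot\gamma\qquad\text{for nef } N'.
\end{equation}
It is enough to check this for a general very ample divisor $G'$. On the total space of a lifted family, the pullbacks of $G'$ and $\varphi_*G'$ are effective, and they agree over the open set where $\varphi$ is an isomorphism. The first has no component outside that open set, so it is bounded by the second. Intersecting with a general fiber gives \eqref{degreedrop}.

Using \eqref{nu} we can now write
\begin{align*}
N'-\Psi(N')={}&\varphi^*\big(N-T(N)-(1+a_R)\lambda_t(N)D\big)\\
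&+\Big(\lambda_t(N)\varphi^*D-\sum_w\nu_w(N')E_w\Big)+a_R\big(\lambda_t(N)\varphi^*D-\nu_E(N')E\big)\\
&+a\big((N\cdot\gamma)\,\varphi^*Q-(N'\cdot\gamma')\,Q'\big).
\end{align*}
Each of the last three terms is a combination of fixed prime divisors on $X_t$. The coefficients are linear in $N'$, and they are non-negative on the nef cone by Proposition \ref{construction}(3) and \eqref{degreedrop}. The first term equals
$$
\sum_k c_k(\varphi_*N')\ \varphi^*\big(B_k-T(B_k)-(1+a_R)\lambda_t(B_k)D\big).
$$
Since $\lambda_t\to0$, the divisors in this sum are big for small $t$. By Proposition \ref{construction}(2), their coefficients are positive on every non-zero nef class. Lemma \ref{bigness} now shows that $\Delta_{X_t}$ is homologically big.\qed

\medskip

Corollary \ref{converse} follows from Theorems \ref{criterion} and \ref{obstructions}, since under its hypotheses $\Phi(X)=0$.

\section{Examples}

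We will verify verticality by means of the following lemma.

\begin{lem}\label{verticaltest}
Let $\pi:X\to S$ be a surjective morphism from a smooth projective threefold to a projective variety, and let $U\subset X$ be a dense open subset with $W_3H^3(U)=0$. Suppose that each surface in $X\smallsetminus U$ is either rational, or is birationally ruled by curves contracted by $\pi$ and does not dominate $S$. Then $H^3(X)$ is vertical.
\end{lem}

\begin{proof}
By Deligne's results, $H^3(X)$ is spanned by the Gysin images of $H^1$ of resolutions of these surfaces. For a rational surface this group is zero, and for a birationally ruled surface it is pulled back from the base of the ruling.
\end{proof}

\subsection{Non-negative Kodaira dimension}

Our examples are quotients of products of curves by elementary abelian $2$-groups. Quotients of this kind were used by Ein and Lazarsfeld \cite{EL} to produce varieties with few holomorphic forms; see also \cite{DJL}.

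Let $V=(\ZZ/2)^2=\{0,u_1,u_2,u_3\}$. Fix $n\geq3$, and put $u_i=u_1$ for $3<i\leq n$. For each $i$ choose an integer $g_i\geq1$ and a polynomial $P_i$ of degree $g_i+1$ with distinct non-zero roots. Let $\Gamma_i$ be the smooth projective curve
$$
y^2=P_i(x^2),
$$
which has genus $g_i$. Identify $V$ with the group of sign changes of $x$ and $y$, in such a way that $u_i$ acts by $y\mapsto-y$. Then $u_i$ has fixed points on $\Gamma_i$, and $\Gamma_i/\langle u_i\rangle\cong\PP^1$. Set
$$
\Pi=\Gamma_1\times\cdots\times\Gamma_n,\qquad
G=\{(\sigma_1,\ldots,\sigma_n)\in V^n : \textstyle\sum\sigma_i=0\},\qquad X_0=\Pi/G .
$$
The variety $X_0$ is an abelian cover of $\Pi/V^n=(\PP^1)^n$ branched along a simple normal crossing divisor, so it is toroidal. Let $\pi:X\to X_0$ be a projective toroidal resolution which is an isomorphism over the smooth locus \cite{KKMS}.

\begin{prop}\label{quotient}
The variety $X$ has no non-zero holomorphic forms of positive degree, and $\Phi(X)=0$. Its Kodaira dimension is the number of indices $i$ with $g_i\geq2$. If $n=3$, then $H^3(X)$ is vertical.
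\end{prop}

\begin{proof}
The characters of $V^n$ that are trivial on $G$ are those of the form $(\chi,\ldots,\chi)$. Hence
$$
H^*(\Pi)^G=\bigoplus_\chi\ \bigotimes_i H^*(\Gamma_i)^\chi .
$$
A non-trivial $\chi$ has kernel $\langle u_i\rangle$ for some $i\leq3$. Then $H^*(\Gamma_i)^\chi=0$, because $V$ acts trivially on the cohomology of $\Gamma_i/\langle u_i\rangle\cong\PP^1$. Therefore
\begin{equation}\label{cohomology}
H^*(X_0)=H^*(\Pi)^G=H^*\big((\PP^1)^n\big).
\end{equation}
A holomorphic form on $X$ pulls back to an invariant holomorphic form on $\Pi$, so the first assertion follows.

A non-zero element of $G$ has at least two non-zero components. At any fixed point it is thus an involution with at least two eigenvalues $-1$. So $\Pi\to X_0$ is \'etale in codimension one, and $X_0$ has canonical singularities by the Reid--Tai criterion \cite[(4.11)]{Reid}. It follows that $\kappa(X)=\kappa(\Pi)$, as claimed.

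Let $N\in\Phi(X)$. The fibers of $\pi$ are unions of complete toric varieties, whose curve classes are generated by rational curves. Hence $N$ is numerically trivial over $X_0$. As $X_0$ is $\QQ$-factorial, the negativity lemma shows that $N$ is pulled back from $X_0$. By \eqref{cohomology} it is pulled back from $(\PP^1)^n$.

Given $i$, choose distinct $j,k\in\{1,2,3\}\smallsetminus\{i\}$. Consider the copy of $\Gamma_i$ in $\Pi$ whose $j$-th coordinate is fixed by $u_j$, whose $k$-th coordinate is fixed by $u_k$, and whose other coordinates are general. The stabilizers in $V$ of the two special coordinates are cyclic, so they equal $\langle u_j\rangle$ and $\langle u_k\rangle$. Since $u_j$ and $u_k$ form a basis of $V$, the subgroup of $G$ preserving this curve projects isomorphically onto the $i$-th factor $V$. The image of the curve is therefore rational and meets the smooth locus of $X_0$. Its strict transform in $X$ maps onto a coordinate line of $(\PP^1)^n$ in the $i$-th direction. As $N$ vanishes on this curve for every $i$, we get $N=0$.

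Finally let $n=3$, and let $U\subset X$ be the preimage of the smooth locus of $X_0$. It is the quotient by $G$ of an open subset of $\Pi$, so $W_3H^3(U)$ is the image of $H^3(\Pi)^G=0$. An exceptional divisor of $\pi$ is a toric surface if it maps to a point, and is birationally ruled by fibers of $\pi$ if it maps to a curve. So Lemma \ref{verticaltest} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kodaira}]
Take $n=3$, with exactly $\kappa$ of the genera $g_i$ at least two. By Proposition \ref{quotient} and Theorem \ref{criterion}, the threefold $X$ has Kodaira dimension $\kappa$ and has a model with homologically big diagonal.
\end{proof}

For $\kappa=3$ the canonical volume is $K_\Pi^3/16=3\prod(g_i-1)$. Threefolds of general type with big diagonal therefore have unbounded volume.

\subsection{Rationally connected varieties}

If $X$ is rationally connected, then it has no holomorphic forms of positive degree, and $N_1(X)$ is spanned by rational curves \cite[IV.3.8 and IV.3.13]{Kol96}. Thus $\Phi(X)=0$. Together with Proposition \ref{quotient} and Theorem \ref{nefcone}(2), this proves the statements in Example \ref{nofibintro}. It also shows that every rationally connected threefold with $b_3=0$ has a model with homologically big diagonal. The next result justifies Example \ref{conicintro}.

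\begin{prop}
A threefold birational to a conic bundle over a rational surface has a model with homologically big diagonal.
\end{prop}

\begin{proof}
By \cite{Sar} we may take a standard conic bundle $\pi:X\to S$. Thus $X$ and $S$ are smooth and projective, and all the fibers are conics. Let $S^\circ$ be the complement of the discriminant and put $U=\pi^{-1}(S^\circ)$. By the Leray--Hirsch theorem,
$$
H^3(U)=H^3(S^\circ)\oplus H^1(S^\circ)(-1).
$$
The weight three part vanishes, because $H^3(S)=H^1(S)=0$. The surfaces in $X\smallsetminus U$ are birationally ruled by the components of the singular conics. So $H^3(X)$ is vertical by Lemma \ref{verticaltest}. Since $X$ is rationally connected, Theorem \ref{criterion} applies.
\end{proof}

\section{Questions}

Our construction leaves several natural problems open. The first is whether the assumption on $H^3$ in Theorem \ref{criterion} reflects a real obstruction.

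\begin{ques}
Does every rationally connected threefold have a model with big diagonal? Does a smooth quartic threefold?
\end{ques}

Theorem \ref{nefcone} holds in all dimensions $n\geq 3$, but it only controls divisors and curves. This is why our results on the diagonal are confined to threefolds.

\begin{ques}
Can the cones of nef cycles of higher codimension be shrunk in the same way, by anti-flipping uniruled subvarieties?
\end{ques}

The threefolds in Theorem \ref{kodaira} are necessarily not minimal.

\begin{ques}
Is there a smooth projective variety of positive dimension with numerically trivial canonical class and big diagonal?
\end{ques}

\begin{thebibliography}{KKMS73}

\bibitem[AM72]{AM} M.~Artin and D.~Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. (3) \textbf{25} (1972), 75--95.

\bibitem[CLS11]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics 124, Amer. Math. Soc., 2011.

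\bibitem[DJL17]{DJL} O.~Debarre, Z.~Jiang and M.~Lahoz, \emph{Rational cohomology tori}, with an appendix by W.~Sawin, Geom. Topol. \textbf{21} (2017), 1095--1130.

\bibitem[Del71]{Del2} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[Del74]{Del3} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES \textbf{44} (1974), 5--77.

\bibitem[EL97]{EL} L.~Ein and R.~Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. \textbf{10} (1997), 243--258.

\bibitem[Fu12]{Fu} L.~Fu, \emph{On the coniveau of certain sub-Hodge structures}, Math. Res. Lett. \textbf{19} (2012), 1097--1116.

\bibitem[FP05]{FP} O.~Fujino and S.~Payne, \emph{Smooth complete toric threefolds with no nontrivial nef line bundles}, Proc. Japan Acad. Ser. A \textbf{81} (2005), 174--179.

\bibitem[FS09]{FS} O.~Fujino and H.~Sato, \emph{Smooth projective toric varieties whose nontrivial nef line bundles are big}, Proc. Japan Acad. Ser. A \textbf{85} (2009), 89--94.

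\bibitem[Gra62]{Gra} H.~Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962), 331--368.

\bibitem[KKMS73]{KKMS} G.~Kempf, F.~Knudsen, D.~Mumford and B.~Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Mathematics 339, Springer, 1973.

\bibitem[Kol90]{Kol90} J.~Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. \textbf{32} (1990), 235--268.

\bibitem[Kol96]{Kol96} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[LO18]{LO} B.~Lehmann and J.~C.~Ottem, \emph{Positivity of the diagonal}, Adv. Math. \textbf{335} (2018), 664--695. Numbering as in arXiv:1707.08659.

\bibitem[Rei87]{Reid} M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. \textbf{46}, Part 1, Amer. Math. Soc., 1987, 345--414.

\bibitem[Sar82]{Sar} V.~G.~Sarkisov, \emph{On conic bundle structures}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{46} (1982), 371--408.

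\bibitem[SW18]{SW} T.~Suzuki and K.~Watanabe, \emph{Varieties with nef diagonal}, arXiv:1803.08216.

\bibitem[Voi10]{Voi} C.~Voisin, \emph{Coniveau 2 complete intersections and effective cones}, Geom. Funct. Anal. \textbf{19} (2010), 1494--1513.

\end{thebibliography}

\end{document}
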